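\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\begin{center}
{\Large Dohnanyi's law for the collisional fragmentation equation.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\large Abstract:} We study the kinetic equation for a cascade of catastrophic collisions, whose solutions are expected to follow Dohnanyi's law $x^{-11/6}$ at small masses. For every disruption threshold and sufficiently steep power law distributions of fragments, we prove that all weak solutions develop this law at every positive time, with no smallness condition on the data. For general scale invariant distributions of fragments we prove that the law is nonlinearly stable, that it holds for all steady cascades, and that all weak solutions satisfy it in mean square, up to constants.

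\section{INTRODUCTION}

In this paper we derive the size distribution of a collisional cascade from the equation that governs its evolution. The equation is:
\begin{align}
\frac{\partial f}{\partial t}(t,x)&=\int_x^\infty b\Big(\frac xy\Big)f(t,y)R[f](t,y)\frac{dy}{y}-f(t,x)R[f](t,x)\label{eq}\\
R[f](t,x)&=\int_0^\infty K(x,y)f(t,y)\,dy\ ,\qquad f(0,x)=f_0(x)\label{rate}
\end{align}
Here $f$ is the density of bodies of mass $x>0$, $K(x,y)$ is the rate at which a target $x$ is disrupted by projectiles $y$, and $b$ describes the fragments. The main example is:
\begin{align}
K(x,y)&=(x^{1/3}+y^{1/3})^2\,\mathbf 1_{\{y\ge qx\}}\ ,\qquad 0<q\le1\label{Kex}\\
b(z)&=(2-\eta)z_0^{\eta-2}z^{-\eta}\,\mathbf 1_{\{z<z_0\}}\ ,\qquad \eta<2,\quad 0<z_0\le 1\label{bex}
\end{align}
This is the continuous form of the model for belts of planetesimals in \cite{WCB}, with a strength independent of the size. The number $q$ is the disruption threshold.

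Each collision preserves mass. Nevertheless, the total mass
\[
M(t)=\int_0^\infty xf(t,x)\,dx
\]
is expected to decrease, because the cascade reaches $x=0$ in finite time. This is known as shattering. Dohnanyi's law \cite{D} asserts that the mass is carried there by a distribution $f\sim Ax^{-11/6}$. It is the reference distribution for asteroids and debris disks.

The exponent is obtained by inserting a power law in the stationary equation (cf. \cite{D}, \cite{TIN}, \cite{OG}, \cite{WCB}). That computation does not show that solutions approach the power law. Simulations support the convergence, but they also display persistent waves when the small bodies are removed (cf. \cite{CB}, \cite{WCB}), and other fragmentation rules have steady states that are not power laws (cf. \cite{BR}). The waves come from a negative feedback: an excess of bodies of mass $qx$ depletes those of mass $x$, which in turn produces an excess at $x/q$. To our knowledge neither the emergence of Dohnanyi's law nor its nonlinear stability had been proved.

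Equation (\ref{eq}) belongs to the family of nonlinear breakage equations of \cite{CR}. Shattering was analysed in \cite{KB}, \cite{EP} for special cases of that family. The rigorous theory deals with mass conserving solutions. For the kernels $x^{\alpha_1}y^{\alpha_2}+x^{\alpha_2}y^{\alpha_1}$ with $\alpha_i\geq0$ and $\alpha_1+\alpha_2<1$, it is proved in \cite{GL} that they exist only during a finite time (cf. \cite{GJL}, \cite{Ali} for extensions). Those works do not describe the later evolution.

Our main result is that, for (\ref{Kex}), (\ref{bex}) with any $q,z_0$ and with $\eta$ close to $2$, every nonzero weak solution whose initial datum grows at most like a power at the origin satisfies $f(t,x)\sim A(t)x^{-11/6}$ as $x\to0$, with $A(t)>0$, for all $t>0$. Three further results hold for all the values of the parameters. They concern the stability of the power law, the behaviour of arbitrary weak solutions, and the steady states.

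Related questions have been studied for gelation and wave turbulence, and we use three ideas from there. The reduction of the linearized problem to a difference equation controlled by a winding number is due to Balk and Zakharov \cite{BZ}. The construction of classical solutions that lose mass, as a power law with a time dependent amplitude plus a remainder, was carried out for coagulation by Escobedo and Vel\'azquez \cite{EV}. Estimates in $L^2$ in time derived from the flux of mass appear in \cite{EMP}.

Section 2 contains the hypotheses and the statements, and Section 3 outlines the proofs. Section 4 recalls two classical theorems. Section 5 treats weak solutions. In Section 6 we compare the solution with the gain term, and in Section 7 we deduce the main Theorem. Section 8 studies the linearized equation, Section 9 proves stability, and Section 10 deals with the steady states.

\section{FUNCTIONAL SETTING AND MAIN RESULTS.}

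We assume that $K(x,y)=x^\nu k(y/x)$ with $-1<\nu<1$, and we set:
\[
\sigma=\frac{3+\nu}2\ ,\qquad \gamma=\frac{1-\nu}2
\]
The functions $k,b$ are measurable and nonnegative. For some $q\in(0,1]$, $\mu<\sigma-1$, $\eta<2$ and positive $k_0,k_1,b_1$ they satisfy:
\begin{gather}
k(z)\le k_1z^\mu\,\mathbf 1_{\{z\ge q\}}\ ,\qquad k(z)\ge k_0\ \text{ for }1\le z\le2\label{HK}\\
b(z)\le b_1z^{-\eta}\ \text{ for }0<z<1\ ,\qquad \int_0^1zb(z)\,dz=1\label{Hb}
\end{gather}
These hypotheses are in force throughout. For (\ref{Kex}) we have $\nu=\mu=\frac23$, $\sigma=\frac{11}6$ and $\gamma=\frac16$. We define:
\[
\kappa=\int_0^\infty k(z)z^{-\sigma}dz\ ,\qquad \Gamma=\kappa\int_0^1zb(z)\log\frac1z\,dz
\]

By a weak solution we mean a function $f\ge0$ with $\sup_tM(t)<\infty$ that belongs to $C([0,\infty);L^1((x_0,\infty),x\,dx))$ for every $x_0>0$ and satisfies (\ref{eq}), (\ref{rate}) integrated in time.

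\begin{theorem}\label{T1}
Given $K$ and $z_0\in(0,1]$, there exist $\eta_0<2$ and $\vartheta>0$ with the following property. Let $b$ be as in (\ref{bex}) with $\eta_0<\eta<2$. Suppose that $0<M(0)<\infty$ and that $f_0$ is bounded by some power of $1/x$ near $x=0$. Then for every weak solution there is a continuous function $A:(0,\infty)\to(0,\infty)$ such that
\[
f(t,x)=A(t)x^{-\sigma}\big(1+O(x^\vartheta)\big)\quad\text{as }x\to0
\]
uniformly for $t$ in compact subsets of $(0,\infty)$. Moreover:
\begin{equation}
M'(t)=-\Gamma A(t)^2\label{loss}
\end{equation}
\end{theorem}

To state the stability result we introduce the variables:
\[
X=-\gamma\log x\ ,\qquad u(t,X)=\kappa x^\sigma f(t,x)
\]
Small bodies correspond to $X\to+\infty$. Let $P$ and $B$ be the operators of convolution with the probability densities:
\[
p(Y)=\frac{k(e^{Y/\gamma})e^{(1-\sigma)Y/\gamma}}{\kappa\gamma}\ ,\qquad
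\beta(Y)=\frac{b(e^{-Y/\gamma})e^{-2Y/\gamma}}{\gamma}\mathbf 1_{\{Y>0\}}
\]
Then $R[f]=x^{-\gamma}Pu$. Since $\sigma+\gamma=2$, (\ref{eq}) becomes:
\begin{equation}
u_t=e^X(g-h)\ ,\qquad h=uPu\ ,\qquad g=Bh\label{u}
\end{equation}
The power laws $Ax^{-\sigma}$ are the constant solutions. The symmetry $u\mapsto\lambda u(\lambda t,X)$ allows us to take $u=1$ as the reference solution.

A small exponent $a>0$, depending on $K$ and $b$, will be fixed in Section 8. For functions having a limit $w_\infty(t)$ as $X\to\infty$ we define:
\[
[w]_t=\sup_X|w(t,X)|+\sup_X\,(te^X)^a|w(t,X)-w_\infty(t)|\ ,\qquad \|w\|_{\mathcal Z_T}=\sup_{0<t<T}[w]_t
\]
The Banach space $\mathcal Z_T$ consists of the $w\in C((0,T);L^\infty(\mathbb R))$ with finite norm.

\begin{theorem}\label{T2}
There exist $\rho_0,C_0>0$, depending only on $K$ and $b$, such that the following holds. Let $u_0\ge0$ be bounded, with $|u_0-1|\le\rho$ for $X>X_0$, where $0<\rho\le\rho_0$ and $-\infty\le X_0<\infty$. Let $\bar u=u_0$ for $X\le X_0$ and $\bar u=1$ for $X>X_0$. Then, for $T$ small, (\ref{u}) has a unique solution with initial datum $u_0$ and $\|u-\bar u\|_{\mathcal Z_T}\le C_0\rho$. It is nonnegative and:
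\[
f(t,x)=A(t)x^{-\sigma}\big(1+O((x^\gamma/t)^a)\big)\quad\text{as }x\to0
\]
with $A$ continuous and positive on $(0,T)$. If $M(0)<\infty$, then (\ref{loss}) holds.

If $X_0=-\infty$ we can take $T=\infty$. If in addition $\kappa x^\sigma f_0(x)\to1$ as $x\to\infty$, then:
\[
\lim_{t\to\infty}\ \sup_{x>0}|\kappa x^\sigma f(t,x)-1|=0
\]
\end{theorem}

In terms of $N(t,x)=\int_x^\infty f(t,y)dy$, Dohnanyi's law says that $N$ is of order $x^{1-\sigma}$. In mean square this is always true.

\begin{theorem}\label{T3}
For every $f_0\ge0$ with finite mass there exists a global weak solution. Every weak solution has a nonincreasing mass that tends to zero, and for $0\le t_1<t_2$:
\begin{align*}
\limsup_{x\to0}\int_{t_1}^{t_2}\big(x^{\sigma-1}N(t,x)\big)^2dt&\le C\,\big(M(t_1)-M(t_2)\big)\\
\liminf_{x\to0}\int_{t_1}^{t_2}\big(x^{\sigma-1}N(t,x)\big)^2dt&\ge C^{-1}\big(M(t_1)-M(t_2)\big)
\end{align*}
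If $f_0=0$ for $x>x_0$, then $M(t)\le Cx_0^{1-\nu}/t$. The constant $C$ depends only on $K$ and $b$.
\end{theorem}

\begin{theorem}\label{T4}
Let $f=f(x)\ge0$ have finite mass, and suppose that the right-hand side of (\ref{eq}) vanishes a.e. in some interval $(0,x_0)$. Then, after changing $f$ on a null set, $x^\sigma f(x)$ has a limit $A$ as $x\to0$, and $\Gamma A^2$ is the flux of mass through the points of $(0,x_0)$.
\end{theorem}

\begin{remark}
The data in Theorem \ref{T1} need not resemble the power law. They may, for instance, be compactly supported in $(0,\infty)$. In Theorem \ref{T2} they may carry waves that do not decay as $x\to0$. Theorem \ref{T4} allows arbitrary sources of large bodies.
\end{remark}

\begin{remark}
The number $\eta_0$ depends on $q$, and we have not computed it. For $\eta\le\eta_0$ and general data we obtain the bounds of Theorem \ref{T3}, but not the existence of a limit of $x^\sigma f$. We do not prove uniqueness of weak solutions. Erosive collisions, which are included in \cite{D}, are not part of (\ref{eq}).
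\end{remark}

\section{OUTLINE OF THE PROOFS.}

For the distribution (\ref{bex}) we have:
\begin{equation}
\beta(Y)=ce^{-c(Y-Y_0)}\mathbf 1_{\{Y>Y_0\}}\ ,\qquad c=\frac{2-\eta}\gamma\ ,\quad Y_0=\gamma\log\frac1{z_0}\label{c}
\end{equation}
and therefore:
\begin{equation}
g_X(t,X)=c\,\big(h(t,X-Y_0)-g(t,X)\big)\label{gX}
\end{equation}
If $c$ is small, $g$ should vary slowly and $u$ should relax to $\sqrt g$ at the rate $e^X\sqrt g$. The difficulty is that no bound for $h/g$ is known in advance, and that $h(X)$ depends on bodies smaller than $X$, whose evolution is faster. We compare $g$ with a weight centred at an arbitrary point, and show that the least admissible amplitude of the weight is fixed by the value of $g$ at that point. This gives $u\asymp\sqrt g$ for large $X$.

The function $\varphi=\log(u/\sqrt g)$ then solves approximately:
\[
\varphi_t=-\alpha e^X\sqrt g\,\big(\varphi+\log Pe^\varphi\big)\ ,\qquad\alpha>0
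\]
The two terms in the bracket can cancel, and this is the origin of the waves. A complete cancellation at a maximum of $|\varphi|$ would force $\varphi$ to take both of its extreme values on the same set, because $p$ is positive on an interval $[0,\ell]$. A quantitative form of this remark gives the exponential decay of $\varphi$ in $X$, and Theorem \ref{T1}.

For Theorem \ref{T2} there is no small parameter in the equation. The linearization of (\ref{u}) around $u=1$ is:
\[
w_t=-e^X\mathcal Lw\ ,\qquad \mathcal L=(I-B)(I+P)
\]
On a suitable line the symbols of both factors have positive real part. Hence the winding number of their product vanishes for every $K$ and $b$. We deduce resolvent estimates in $L^\infty$, and from them estimates in $\mathcal Z_T$. The amplitude $w_\infty(t)$ causes no loss in the quadratic term, since $I-B$ annihilates constants.

\section{TWO KNOWN RESULTS ON CONVOLUTIONS.}

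We write $\hat v(s)=\int_{\mathbb R}v(Y)e^{-sY}dY$.

\begin{theorem}[Wiener's lemma with weights, cf. \cite{GRS}]\label{Wiener}
Let $r>0$ and $d\in L^1(\mathbb R,e^{r|Y|}dY)$. If $1+\hat d(s)\ne0$ for $|\mathrm{Re}\,s|\le r$, then $I+d\,*$ has an inverse $I+d'*$ with $d'\in L^1(\mathbb R,e^{r|Y|}dY)$.
\end{theorem}

\begin{theorem}[Krein \cite{K}]\label{Krein}
Let $j\in L^1(\mathbb R)$. If the curve $1+\hat j(i\mathbb R)$ avoids the origin and has winding number zero around it, then the Wiener--Hopf operator $w\mapsto w+\int_0^\infty j(\cdot-Y)w(Y)dY$ is invertible in $L^\infty(0,\infty)$.
\end{theorem}

\section{WEAK SOLUTIONS AND THE FLUX OF MASS.}

\subsection{Notation and elementary bounds.}

Let $\bar\beta(Y)=\int_Y^\infty\beta$ for $Y\geq0$. By (\ref{HK}), (\ref{Hb}) there are $L\ge0$, $p_0>0$, $0<\ell<1$ and $0<\varepsilon'\le\varepsilon\le1$ such that:
\begin{gather*}
p(Y)\le Ce^{-\varepsilon Y}\mathbf 1_{\{Y\ge-L\}}\ ,\qquad p\ge p_0\ \text{ on }[0,\ell]\\
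\beta(Y)\le Ce^{-\varepsilon'Y}\ ,\qquad\bar\beta(\ell)\ge\tfrac12
\end{gather*}
The numbers $L,p_0,\varepsilon$ depend only on $K$. For (\ref{c}) with $c\le1$ we take $\ell=\gamma\log2$. We set:
\[
\langle v\rangle(X)=\int_{X-\ell}^X|v|\ ,\qquad U=\langle u\rangle\ ,\qquad m(t)=\int_{\mathbb R}e^{-X}u\,dX=\kappa\gamma M(t)
\]
The bounds for $p$ and $\beta$ give:
\begin{gather}
|Pv(X)|\le C\int_{-L-\ell}^\infty e^{-\varepsilon Y}\langle v\rangle(X-Y)\,dY\ ,\qquad\langle h\rangle\ge\frac{p_0}2U^2\label{win}\\
U+Pu\le Cme^X\ ,\qquad g+\int_{-\infty}^Xh\le Cm^2e^{2X}\label{apr}
\end{gather}
It follows that, for a weak solution, $e^{-X}u$ and $h$ are $C^1$ in time with values in $L^1(-\infty,Z)$ for every $Z$. The functions $Pu$ and $g$ are continuous in $(t,X)$ and $C^1$ in $t$. We always take the representative of $u$ that solves the linear equation $u_t=e^X(g-uPu)$ for every $X$.

Integrating (\ref{u}) we obtain:
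\begin{equation}
\frac d{dt}\int_{-\infty}^Xe^{-X'}u\,dX'=-J(t,X)\ ,\qquad J(t,X)=\int_0^\infty\bar\beta(Y)h(t,X-Y)\,dY\label{J}
\end{equation}
Thus $J/(\kappa\gamma)$ is the flux of mass, $m$ is nonincreasing, and:
\begin{equation}
\int_{t_1}^{t_2}J\,dt\le m(t_1)\ ,\qquad\lim_{X\to\infty}\int_{t_1}^{t_2}J\,dt=m(t_1)-m(t_2)\label{Jlim}
\end{equation}

\subsection{Existence and the law in mean square.}

\begin{proof}[Proof of Theorem \ref{T3}]
For the existence we use weak compactness in $L^1$, as in \cite{S}. Let $u_n=0$ for $X>n$, and let $u_n$ solve (\ref{u}) for $X<n$. By (\ref{apr}) this is an ordinary differential equation in $L^1((-\infty,n),e^{-X}dX)$ with a locally Lipschitz right-hand side. Its solution is nonnegative, as one sees by replacing $g$ with $|g|$. It satisfies (\ref{J}) for $X\le n$, and hence it is global.

Since $\langle h_n\rangle\le2J_n$, we have $\int_0^\infty g_n\,dt\le Cm(0)$, and so $e^{-X}u_n\le e^{-X}u_0+Cm(0)$. The tails at $-\infty$ are controlled by (\ref{J}), and the time derivatives by (\ref{apr}). By the theorems of Dunford--Pettis and Arzel\`a--Ascoli, a subsequence of $e^{-X}u_n(t)$ converges weakly in every $L^1(-\infty,Z)$, for all $t$. The limit $e^{-X}u$ is Lipschitz in time in these spaces. Then $Pu_n\to Pu$ pointwise, with the bound (\ref{apr}). Therefore $h_n\to h$ weakly in $L^1(-\infty,Z)$, and $u$ is a weak solution.

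Now let $u$ be any weak solution. From (\ref{win}) and the inequality $|Y|+|Y'|\ge\frac12(|Y|+|Y+Y'|)$ we get:
\[
\frac{p_0}4U(X)^2\le J(X)\le C\Big(\int_{\mathbb R}e^{-\varepsilon'|Y|/2}u(X-Y)dY\Big)^2\le C\int_{\mathbb R}e^{-\varepsilon'|Y|/2}U(X-Y)^2dY
\]
Let $H(X)=\int_{t_1}^{t_2}U^2dt$ and $\Delta=m(t_1)-m(t_2)$. By (\ref{Jlim}):
\begin{equation}
H\le Cm(t_1)\ ,\qquad\limsup_{X\to\infty}H(X)\le C\Delta\label{H}
\end{equation}
The quantity to be estimated is:
\[
V(t,X):=x^{\sigma-1}N(t,x)=\frac1{\kappa\gamma}\int_0^\infty e^{-(\sigma-1)Y/\gamma}u(t,X-Y)\,dY
\]
The upper bound follows from (\ref{H}), Minkowski's inequality and dominated convergence. For the lower bound, note that $U(X-Y)\le C_rV(X+r)$ if $|Y|\le r$. The upper estimate of $J$ and (\ref{H}) then yield:
\[
\Delta\le C_r\liminf_{X\to\infty}\int_{t_1}^{t_2}V^2dt+Ce^{-\varepsilon'r/2}\Delta
\]
and it is enough to fix $r$ large.

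Finally, (\ref{H}) implies, for any $X_0$:
\[
\int_t^\infty\Big(\int_{X_0}^\infty e^{-X}u\,dX\Big)^2dt'\le Ce^{-2X_0}m(t)
\]
The mass in $X<X_0$ is nonincreasing, and it is small for $-X_0$ large. Hence $m(t)\to0$. If $u_0=0$ for $X<X_0$, the function $F(t)=\int_t^\infty m^2$ satisfies $F^2\le-Ce^{-4X_0}F'$. Then $t\,m(2t)^2\le F(t)\le Ce^{-4X_0}/t$, and $e^{-2X_0}=x_0^{1-\nu}$.
\end{proof}

\section{ESTIMATES FOR THE GAIN TERM $g$.}

In this Section and the next one, $\beta$ is given by (\ref{c}), $f$ is as in Theorem \ref{T1}, and $0<t_1<t_2$ are fixed. The constants $C$ depend only on $K$ and $z_0$, and in particular not on $c$. Every smallness condition on $c$ also depends only on $K$ and $z_0$. The constants $C_f$ may depend in addition on $c,f,t_1,t_2$. We set $\delta=\varepsilon/4$ and assume that $c\le\delta$.

\begin{proposition}\label{Harnack}
If $c$ is small enough, there exists $X_1\geq0$ such that in $\Sigma=[t_1,t_2]\times[X_1,\infty)$ we have $g\ge e^{-X}$ and:
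\begin{gather*}
C^{-1}\sqrt g\le u\le C\sqrt g\ ,\qquad C^{-1}\sqrt g\le Pu\le C\sqrt g\\
|g_t|\le Cc\,e^Xg^{3/2}\ ,\qquad|g_X|\le Cc\,g
\end{gather*}
\end{proposition}

We begin with a rough lower bound. By (\ref{apr}), $u\ge u_0\exp(-C_fe^Xt)$. There is an interval of length $\ell$ on which $u_0$ has positive integral. Applying (\ref{win}) on it and using (\ref{c}), we find:
\begin{equation}
g(t,X)\ge C_f^{-1}e^{-cX}\qquad\text{for }t\le t_2\text{ and }X\text{ large}\label{low}
\end{equation}

Given $t_0\in[t_1/2,t_2]$, $X_0\in\mathbb R$ and $\lambda>0$, we define:
\[
u^\lambda(\tau,Y)=\frac1\lambda u\Big(t_0+\frac\tau{\lambda e^{X_0}},X_0+Y\Big)\ ,\qquad-\tau_0\le\tau\le0\ ,\quad\tau_0=\lambda e^{X_0}t_0
\]
This function solves (\ref{u}), with gain term $g^\lambda=\lambda^{-2}g$. We compare it with the weight:
\[
\Omega(\tau,Y)=e^{-\delta Y_*+2(Y-Y_*)}\ ,\qquad Y_*=\min\Big\{Y,-\frac{\log\max(1,|\tau|)}{1-\delta}\Big\}
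\]
The derivative of $\log\Omega$ in $Y$ takes only the values $-\delta$ and $2$. Moreover $\Omega\ge\max(1,e^Y)$, $\Omega$ is nondecreasing in $|\tau|$, and, since $\delta\le\frac14$:
\begin{equation}
\Omega(r\tau,Y)\le r^3\,\Omega(\tau,Y)\qquad\text{for }r\ge1\label{dil}
\end{equation}

\begin{lemma}\label{weight}
Let $c$ be small, $X_0\ge C_f$ and $\lambda_0=2\sqrt{g(t_0,X_0)}$. Then, for $\lambda=\lambda_0$, $-\tau_0\le\tau\le0$ and $Y\in\mathbb R$:
\[
Pu^\lambda\le C\Omega\ ,\qquad|g^\lambda_\tau|\le Cc\,e^Y\Omega^3\ ,\qquad\big|g^\lambda-\tfrac14\big|\le Cc\,\Omega^2
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{weight}]
Call $\lambda\ge\lambda_0$ admissible if $g^\lambda\le\Omega^2$ in $[-\tau_0,0]\times\mathbb R$. Large values are admissible, by (\ref{apr}) and $\Omega\ge e^Y$. The admissible set is closed. Let $\lambda$ be its minimum, and let us drop the superscript.

We claim that $U\le C\Omega$. Fix $(\tau,Y)$ and set:
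\[
r=e^{-(1-\delta)Y_*}\ge\max(1,|\tau|)\ ,\qquad s=\frac1{e^Y\Omega(\tau,Y)}\le r
\]
Suppose first that $\tau-s\ge-\tau_0$. For $\tau'\in[\tau-s,\tau]$, (\ref{dil}) gives $\Omega(\tau',Y)\le8\Omega(-r,Y)=8\Omega(\tau,Y)$. By (\ref{u}) and (\ref{win}), on that interval:
\[
\partial_{\tau'}U(\tau',Y)\le e^Y\big(C\Omega(\tau,Y)^2-C^{-1}U(\tau',Y)^2\big)
\]
This Riccati inequality implies $U(\tau,Y)\le C(\Omega+(e^Ys)^{-1})=2C\Omega$, whatever the value of $U(\tau-s,Y)$.

Suppose now that $\tau-s<-\tau_0$. Then $2r>\tau_0$ and:
\[
\Omega\ge e^Ye^{-(1+\delta)Y_*}\ge e^Yr^{1+2\delta}\ge e^Y(\tau_0/2)^{1+2\delta}
\]
On the other hand (\ref{apr}) gives $U\le C_f\lambda^{-1}e^{X_0+Y}$. Hence $U\le\Omega$ provided that $\lambda^{2+2\delta}e^{2\delta X_0}\ge C_f$. This holds for large $X_0$ by (\ref{low}), because $c(1+\delta)<2\delta$. The claim is proved.

Using (\ref{win}) and (\ref{u}) we now obtain successively:
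\[
Pu\le C\Omega\ ,\quad\langle h\rangle\le C\Omega^2\ ,\quad\langle u_\tau\rangle+|Pu_\tau|\le Ce^Y\Omega^2\ ,\quad\langle h_\tau\rangle\le Ce^Y\Omega^3
\]
We have $\beta\le c$, and the derivative of $\log(e^Y\Omega^3)$ in $Y$ is at least $\frac14$. Together with (\ref{gX}) this gives:
\[
|g_\tau|\le Cc\,e^Y\Omega^3\ ,\qquad\langle g_Y\rangle\le Cc\,\Omega^2
\]

We integrate these bounds along the polygonal line with vertices $(0,0)$, $(0,Y_*)$, $(\tau,Y_*)$, $(\tau,Y)$. The first side contributes at most $Cc\,e^{-2\delta Y_*}$. On the second side $\Omega=e^{-\delta Y_*}$ and the length is at most $r$, so that it contributes at most $Cc\,re^{(1-3\delta)Y_*}=Cc\,e^{-2\delta Y_*}$. The third side contributes at most $Cc\,\Omega(\tau,Y)^2$. Therefore:
\[
|g(\tau,Y)-g(0,0)|\le Cc\,\Omega(\tau,Y)^2
\]
Since $g(0,0)\le\frac14$, it follows that $g\le\frac12\Omega^2$ if $c$ is small. If $\lambda>\lambda_0$, (\ref{dil}) would then show that slightly smaller values are admissible. Hence $\lambda=\lambda_0$ and $g(0,0)=\frac14$.
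\end{proof}

\begin{proof}[Proof of Proposition \ref{Harnack}]
The bound $g\ge e^{-X}$ follows from (\ref{low}). Lemma \ref{weight} at $(\tau,Y)=(0,0)$ gives the upper bound for $Pu$ and the bound for $g_t$. For large $X_0$ we have $\tau_0\ge1$, and in $[-1,0]\times[-\ell,0]$ the Lemma yields $u^\lambda_\tau\ge C^{-1}-Cu^\lambda$. Thus $u^\lambda(0,Y)\ge C^{-1}$ for $-\ell\le Y\le0$, which gives the lower bounds for $u$ and $Pu$. All this holds for $t\in[t_1/2,t_2]$.

For these times and $c$ small, the quotient $z=u/\sqrt g$ satisfies:
\[
z_t=e^X\sqrt g\Big(1-z\frac{Pu}{\sqrt g}\Big)-z\frac{g_t}{2g}\le e^X\sqrt g\Big(1-\frac zC\Big)
\]
Hence $z(t,X)\le C+z(t_1/2,X)\exp(-t_1e^{X/2}/(2C))$ for $t\ge t_1$. By (\ref{apr}), $u\le u_0+C_fe^{3X}$, and so $z(t_1/2,X)$ grows at most exponentially in $X$. This proves the upper bound for $u$, if $X_1$ is large.

Finally, (\ref{gX}) implies $g_X\ge-cg$. Then $h(X-Y_0)\le Cg(X-Y_0)\le Cg(X)$ for large $X$, and (\ref{gX}) gives $|g_X|\le Cc\,g$.
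\end{proof}

\section{DERIVATION OF THE LAW $x^{-\sigma}$ AS $x\to0$.}

In $\Sigma$ we define:
\[
\varphi=\log\frac u{\sqrt g}\ ,\qquad\psi=\log\frac{Pu}{\sqrt g}\ ,\qquad\zeta=\frac{g_X}g
\]
and we set $\varphi=0$ for $X<X_1$. By Proposition \ref{Harnack}, $|\varphi|+|\psi|\le C$, and $|\zeta|\le Cc\le\delta$ for $c$ small.

\begin{proposition}\label{decay}
There exists $\theta\in(0,\delta]$, depending only on $K$ and $z_0$, such that for $c$ small:
\[
|\varphi|+|\zeta|\le C_f\big(1+(t-t_1)e^{X/2}\big)^{-\theta}\qquad\text{in }\Sigma
\]
\end{proposition}

We use a truncated weight, so that all the norms are known to be finite. For $n\ge1$ and $\theta\in(0,\delta]$ let:
\[
W=\min\big\{n,(1+(t-t_1)e^{X/2})^\theta\big\}\ ,\qquad\|v\|=\sup_\Sigma W|v|\ ,\qquad S=\|\varphi\|
\]
Then:
\begin{equation}
0\le(\log W)_X\le\frac\theta2\ ,\qquad0\le(\log W)_t\le\theta e^{X/2}\ ,\qquad W\le C_fe^{\theta X/2}\label{W}
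\end{equation}
The constants below do not depend on $n$ or $\theta$.

\begin{lemma}\label{phi}
If $c$ is small, then $\|\zeta\|\le CcS+C_f$, and in $\Sigma$:
\[
\varphi_t=e^X\sqrt g\,\big[-\alpha\,(\varphi+\log Pe^\varphi)+\mathcal E\big]
\]
where $C^{-1}\le\alpha(t,X)\le C$ and $\|\mathcal E\|\le CcS+C_f$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{phi}]
By (\ref{low}) and the bound on the mass, the region $X'<X_1$ contributes at most $C_fe^{-(\varepsilon-c/2)X}$ to $Pu/\sqrt g$. Hence:
\[
e^{\psi(X)}=\int_{-L}^{X-X_1}p(Y)\exp\Big(\varphi(X-Y)-\frac12\int_{X-Y}^X\zeta\Big)dY+O\big(C_fe^{-\varepsilon X/2}\big)
\]
From $|\zeta|\le\delta$ and (\ref{W}) we have $|\exp(-\frac12\int_{X-Y}^X\zeta)-1|\le|Y|e^{\delta|Y|}\|\zeta\|/W(X)$. Therefore:
\begin{equation}
\|\psi-\log Pe^\varphi\|\le C\|\zeta\|+C_f\ ,\qquad\|\psi\|\le C(S+\|\zeta\|)+C_f\label{psi}
\end{equation}
For $X\ge X_1+Y_0$, (\ref{gX}) reads:
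\[
\zeta(X)=c\Big[\exp\Big((\varphi+\psi)(X-Y_0)-\int_{X-Y_0}^X\zeta\Big)-1\Big]
\]
For smaller $X$ we have $W\le C_f$. Thus $\|\zeta\|\le Cc(S+\|\psi\|+\|\zeta\|)+C_f$. For $c$ small this and (\ref{psi}) give $\|\zeta\|\le CcS+C_f$ and $\|\psi\|\le CS+C_f$.

We now use $u_t=e^Xg(1-e^{\varphi+\psi})$. The logarithms of $e^Xg/W$ and $e^Xg^{3/2}/W$ have derivatives in $X$ between $\frac12$ and $2$. In particular both functions exceed $C_f^{-1}$ in $\Sigma$. By (\ref{apr}), the integrals of $|u_t|$ and $|h_t|$ over $X<X_1$ are at most $C_f$. We deduce, one after the other:
\begin{gather*}
|u_t|+|Pu_t|\le(CS+C_f)\frac{e^Xg}W\ ,\qquad|h_t|\le(CS+C_f)\frac{e^Xg^{3/2}}W\\
|g_t|\le c\int_{-\infty}^X|h_t|\le(CcS+C_f)\frac{e^Xg^{3/2}}W
\end{gather*}
Finally:
\[
\varphi_t=e^X\sqrt g\,e^{-\varphi}(1-e^{\varphi+\psi})-\frac{g_t}{2g}
\]
We take $\alpha=e^{-\varphi}(e^{\varphi+\psi}-1)/(\varphi+\psi)$, and replace $\psi$ by $\log Pe^\varphi$ using (\ref{psi}).
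\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
By Lemma \ref{phi} it is enough to show that $S\le C_f$ and to let $n\to\infty$. Choose $(t_0,X_0)\in\Sigma$ where $W|\varphi|\ge(1-\theta)S$, and denote by $W_0,g_0$ the values of $W,g$ there. If $X_0<X_1+\ell$ or $(t_0-t_1)e^{X_0}\sqrt{g_0}<2$, then $W_0\le C_f$, because $g_0\geq e^{-X_0}$. In that case $S\le C_f$.

Otherwise we use the variables $\tau=(t-t_0)e^{X_0}\sqrt{g_0}$, $Y=X-X_0$. The rectangle $Q=[-2,0]\times[-\ell,0]$ lies in $\Sigma$, and $g$ is comparable to $g_0$ in $Q$ by Proposition \ref{Harnack}. Let $s=e^{3\theta}S/W_0$. Then:
\begin{equation}
|\varphi(0,0)|\ge(1-\theta)e^{-3\theta}s\geq(1-4\theta)s\label{max}
\end{equation}
and in particular $s\le C$. By (\ref{W}), $|\varphi|\le s$ in $Q$, and $|\varphi(\tau,Y)|\le se^{\theta|Y|}$ for $-2\le\tau\le0$ and all $Y$.

Let $\tilde\varphi$ be the truncation of $\varphi$ to $[-s,s]$, and $\tilde\psi=\log Pe^{\tilde\varphi}$. In $Q$ we have $|\tilde\psi-\log Pe^\varphi|\le C\theta s$. Lemma \ref{phi} gives there, for both signs and with a new coefficient $C^{-1}\le\alpha\le C$:
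\begin{equation}
(s\mp\varphi)_\tau\ge-\alpha(s\mp\varphi)+\alpha(s\pm\tilde\psi)-\omega\ ,\qquad \omega=C(c+\theta)s+\frac{C_f}{W_0}\label{pm}
\end{equation}
Jensen's inequality gives $s+\tilde\psi\ge P(s+\tilde\varphi)$. For the other sign:
\[
s-\tilde\psi\ge P(1-e^{\tilde\varphi-s})\ge C^{-1}P(s-\tilde\varphi)
\]
Since $p\ge p_0$ on $[0,\ell]$, we obtain $s\pm\tilde\psi\ge C^{-1}\int_{-\ell}^Y(s\pm\varphi)\,dY'$ in $Q$. We integrate (\ref{pm}) from $\tau=-2$, where $s\mp\varphi\ge0$, to get:
\begin{equation}
(s\mp\varphi)(\tau,Y)\ge C^{-1}I_\pm(\tau,Y)-C\omega\ ,\qquad I_\pm(\tau,Y)=\int_{-2}^\tau\!\int_{-\ell}^Y(s\pm\varphi)\label{I}
\end{equation}

The functions $I_\pm$ are nondecreasing in both variables. Let $I_\pm^*=I_\pm(-1,-\ell/2)$, so that $I^*_++I^*_-=\ell s$ and $I_\pm(0,0)\ge I_\pm^*$. Integrating (\ref{I}) over $[-1,0]\times[-\ell/2,0]$ we also find $I_\pm(0,0)\ge C^{-1}I^*_\mp-C\omega$. Adding the last two inequalities, $I_\pm(0,0)\ge C^{-1}s-C\omega$ for both signs. Then (\ref{I}) at $(0,0)$ and (\ref{max}) give:
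\[
4\theta s\ge s-|\varphi(0,0)|\ge C^{-1}s-C(c+\theta)s-\frac{C_f}{W_0}
\]
If $\theta$ and $c$ are small, this implies $s\le C_f/W_0$, that is, $S\le C_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We choose $\eta_0$ so that $c=(2-\eta)/\gamma$ meets the smallness conditions above. By Proposition \ref{decay}, $\varphi$ and $(\log g)_X$ are $O(e^{-\theta X/2})$, uniformly on compact subsets of $(t_1,t_2]$. Hence $\log g$ converges uniformly on those sets as $X\to\infty$. We write the limit of $\sqrt g$ as $\kappa A(t)$. Then $A$ is continuous and positive, and $u=\kappa A(t)(1+O(e^{-\theta X/2}))$. This is the stated asymptotics, with $\vartheta=\gamma\theta/2$, since $t_1$ and $t_2$ are arbitrary. Moreover:
\[
J(t,X)\to\kappa^2A(t)^2\int_0^\infty Y\beta(Y)\,dY=\kappa\gamma\,\Gamma A(t)^2
\]
locally uniformly in $t>0$, and (\ref{Jlim}) gives (\ref{loss}).
\end{proof}

\section{THE LINEARIZED EQUATION.}

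From now on $b$ is any function satisfying (\ref{Hb}), and the constants depend on $K$ and $b$. We write $\mathcal L=I+j\,*$. Its symbol is:
\[
\Phi(s)=(1-\hat\beta(s))(1+\hat p(s))=\frac s{1+s}\Psi(s)\ ,\qquad\Psi=\big(1-\hat\beta+\hat{\bar\beta}\big)(1+\hat p)
\]
where $\bar\beta=0$ for $Y<0$ and we have used $1-\hat\beta=s\hat{\bar\beta}$. Since $p$ and $\beta$ are probability densities, $|\hat p|<1$ and $|\hat\beta|<1$ on $i\mathbb R\setminus\{0\}$. Also $\Psi(0)>0$, and the three transforms tend to zero as $|\mathrm{Im}\,s|\to\infty$, uniformly for $|\mathrm{Re}\,s|\le\varepsilon'/2$. We can therefore fix $a\in(0,\varepsilon'/8)$ such that:
\begin{equation}
\Psi(s)\ne0\ ,\quad\mathrm{Re}(1+\hat p(s))>0\qquad\text{for }|\mathrm{Re}\,s|\le2a\label{strip}
\end{equation}
In addition $\mathrm{Re}(1-\hat\beta(s))>0$ for $\mathrm{Re}\,s>0$. We denote by $L_\theta$ the space with norm $\|v\|_\theta=\|e^{-\theta X}v\|_{L^\infty(\mathbb R)}$.

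The purpose of this Section is to prove the following.

\begin{proposition}\label{lin}
Let $0<T\le\infty$, $w_0\in L^\infty$, and let $G\in C((0,T);L^\infty)$ satisfy $|G(t,X)|\le\Lambda(t)(te^X)^{-a}$ with $\Lambda$ bounded. The equation
\begin{equation}
w(t)=w_0+e^X\int_0^t(G-\mathcal Lw)\,dt'\label{lineq}
\end{equation}
has a unique bounded solution in $C((0,T);L^\infty)$, and:
\[
\|w\|_{\mathcal Z_T}\le C_1\big(\|w_0\|_{L^\infty}+\sup\Lambda\big)
\]
with $C_1$ independent of $T$. If $T=\infty$ and $w_0\to0$ as $X\to-\infty$, then $\limsup_{t\to\infty}[w]_t\le C_1\limsup_{t\to\infty}\Lambda(t)$.
\end{proposition}

We need three Lemmas.

\begin{lemma}\label{ell}
Let $0<\theta\le2a$. If $w\in L^\infty+L_{2a}$ and $|\mathcal Lw|\le e^{-\theta X}$ in $\mathbb R$, there is a constant $w_\infty$ such that $|w-w_\infty|\le C_\theta e^{-\theta X}$ in $\mathbb R$. The same is true with $I-B$ in place of $\mathcal L$.
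\end{lemma}

\begin{proof}
Let $E$ be the convolution with $e^{-Y}\mathbf 1_{\{Y>0\}}$, and $D$ the operator with symbol $\Psi$. Then $\mathcal L=(I-E)D$. The function $v=Dw$ satisfies $(Ev)'=v-Ev=\mathcal Lw$, whence:
\[
v(X)=\text{const}+\mathcal Lw(X)-\int_X^\infty\mathcal Lw
\]
By (\ref{strip}) and Theorem \ref{Wiener}, $D^{-1}$ is bounded in $L_{\theta'}$ for $|\theta'|\le2a$, and it maps constants to constants. The result follows. For $I-B$ we omit the factor $1+\hat p$.
\end{proof}

The next Lemma uses the difference equation of \cite{BZ}.

\begin{lemma}\label{inj}
Let $\lambda\in\mathbb C\setminus(-\infty,0]$. If $\lambda w+e^X\mathcal Lw=0$ and $|w|\le Ce^{2aX}\min(1,e^X)$, then $w=0$.
\end{lemma}

\begin{proof}
We have $|\mathcal Lw|\le Ce^{-2aX}$, so that $w$ is bounded by Lemma \ref{ell}. Hence $\hat w$ is analytic in $0<\mathrm{Re}\,s<1+2a$ and bounded in its closed substrips, and:
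\[
\lambda\hat w(s+1)+\Phi(s)\hat w(s)=0\ ,\qquad0<\mathrm{Re}\,s<2a
\]
In the latter strip let $\log\Phi$ be the sum of the principal logarithms of the two factors. It is analytic and tends to zero as $|\mathrm{Im}\,s|\to\infty$. For $0<r<2a$ and $r<\mathrm{Re}\,s<r+1$ define:
\[
v(s)=\frac1{2i}\int_{r-i\infty}^{r+i\infty}\log\Phi(z)\Big[\cot\pi(z-s)-\cot\pi\big(z-\tfrac12\big)\Big]dz
\]
By Cauchy's theorem the definitions for different $r$ agree, and $v$ is analytic in $0<\mathrm{Re}\,s<1+2a$. The residue at $z=s$ gives $v(s+1)-v(s)=\log\Phi(s)$ for $0<\mathrm{Re}\,s<2a$.

For $a\le\mathrm{Re}\,s\le1+a$ we take $r=a/2$ or $r=3a/2$, so that the contour stays away from the poles. The bracket is then bounded, and it decays exponentially with the distance from $\mathrm{Im}\,z$ to the segment between $0$ and $\mathrm{Im}\,s$. Since $\log\Phi\to0$, we get $v(s)=o(|\mathrm{Im}\,s|)$ in this strip.

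Let $\omega$ be the principal logarithm of $-1/\lambda$, so that $0<|\mathrm{Im}\,\omega|\le\pi$. The function $F(s)=\hat w(s)e^{-\omega s-v(s)}$ satisfies $F(s+1)=F(s)$. It extends to an entire periodic function, with:
\[
|F(s)|\le C\exp\big(\mathrm{Im}\,\omega\ \mathrm{Im}\,s+o(|\mathrm{Im}\,s|)\big)
\]
This growth is slower than $e^{2\pi|\mathrm{Im}\,s|}$, and so $F$ is constant. It tends to zero at one end of the strip. Therefore $F=0$ and $w=0$.
\end{proof}

\begin{lemma}\label{res}
Let $0\le\theta<1$, $\phi\in L_\theta$ and $\lambda\in\mathbb C\setminus(-\infty,0]$. The equation $\lambda w+e^X\mathcal Lw=\phi$ has a unique bounded solution $w=\mathcal R(\lambda)\phi$. It is analytic in $\lambda$, and for $|\arg\lambda|\le\frac{3\pi}4$:
\[
\|\mathcal R(\lambda)\phi\|_{L^\infty}\le C_\theta|\lambda|^{\theta-1}\|\phi\|_\theta
\]
\end{lemma}

\begin{proof}
Translating $X$ by $\log|\lambda|$ we may assume that $|\lambda|=1$, and also that $\|\phi\|_\theta=1$. The equation is equivalent to:
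\[
(I+\mathcal N)w=\phi_1:=\frac\phi{\lambda+e^X}\ ,\qquad\mathcal Nw=\chi\,(j*w)\ ,\quad\chi=\frac{e^X}{\lambda+e^X}
\]
The function $\phi_1$ is bounded and $|\chi|\le C\min(1,e^X)$. Thus $\mathcal N$ maps both $L^\infty$ and $L_{2a}$ into $L_{2a}$.

On $\mathrm{Re}\,s=2a$ both factors of $\Phi$ have positive real part, so that $\Phi$ has winding number zero. We apply Theorem \ref{Krein} to $j(Y)e^{-2aY}$. The operator $I+\mathbf 1_{\{X>0\}}j\,*$ is triangular with respect to the two half-lines, and hence it is invertible in $L_{2a}$. Its difference with $I+\mathcal N$ is compact, because convolution with an integrable function maps bounded sets of $L^\infty$ to equicontinuous ones and $\chi-\mathbf 1_{\{X>0\}}$ vanishes at $\pm\infty$. So $I+\mathcal N$ is a Fredholm operator of index zero in $L_{2a}$. It is injective by Lemma \ref{inj}, and therefore invertible. By continuity in $\lambda$, the inverse is uniformly bounded for $|\arg\lambda|\le\frac{3\pi}4$.

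The function $w=\phi_1-(I+\mathcal N)^{-1}\mathcal N\phi_1$ solves the equation, and $|w|\le C(1+e^{2aX})$. Hence $\mathcal Lw$ is bounded for $X<0$. Using $\mathcal Lw=e^{-X}(\phi-\lambda w)$ for $X>0$, we obtain $|\mathcal Lw|\le Ce^{-\theta'X}$ in $\mathbb R$, with $\theta'=\min(1-\theta,2a)$. Lemma \ref{ell} now gives $|w|\le C_\theta$.

A bounded solution of the homogeneous equation satisfies $w=-\mathcal Nw\in L_{2a}$, and so it vanishes. Uniqueness yields the resolvent identity, and with it analyticity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}]
For $\phi\in L_\theta$, $0\le\theta<1$, we define:
\[
\mathcal S(t)\phi=\frac1{2\pi i}\int e^{\lambda t}\mathcal R(\lambda)\phi\,d\lambda
\]
The contour consists of the rays $\arg\lambda=\pm\frac{3\pi}4$, $|\lambda|\ge1/t$, and the arc that joins them through $1/t$. Lemma \ref{res} gives:
\[
|\mathcal S(t)\phi|+t|\partial_t\mathcal S(t)\phi|\le Ct^{-\theta}\|\phi\|_\theta
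\]
The integral $\int_0^t\mathcal S(t')\phi\,dt'$ is given by the same formula with an additional factor $1/\lambda$. Since $e^X\mathcal L\mathcal R(\lambda)\phi=\phi-\lambda\mathcal R(\lambda)\phi$, we have:
\begin{equation}
\mathcal S(t)\phi=\phi-e^X\mathcal L\int_0^t\mathcal S(t')\phi\,dt'\label{Sid}
\end{equation}
Consequently $|\mathcal L\mathcal S(t)\phi|\le Ct^{-\theta}\min\{1,(te^X)^{-1}\}\|\phi\|_\theta$. By Lemma \ref{ell}, $\mathcal S(t)\phi$ has a limit at $+\infty$ and:
\begin{equation}
|\mathcal S(t)\phi-(\mathcal S(t)\phi)_\infty|\le Ct^{-\theta}\min\{1,(te^X)^{-2a}\}\|\phi\|_\theta\label{Sdec}
\end{equation}
In particular $[\mathcal S\phi]_t\le Ct^{-\theta}\|\phi\|_\theta$.

We now set:
\[
w(t)=\mathcal S(t)w_0+\int_0^t\mathcal S(t-t')\big[e^XG(t')\big]dt'
\]
The integrand is continuous in $L^\infty$, because $e^XG$ is continuous with values in $L_{1-a/2}$ by interpolation. We have $\|e^XG(t')\|_{1-a}\le\Lambda(t')t'^{-a}$, and $\int_0^t(t-t')^{a-1}t'^{-a}dt'$ does not depend on $t$. Hence $w$ is bounded and, by dominated convergence, continuous for $t>0$. It solves (\ref{lineq}) by (\ref{Sid}) and Fubini's theorem.

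By (\ref{Sdec}) with $\theta=1-a$, the integral term differs from its limit at $+\infty$ by at most:
\[
C\int_0^t\Lambda(t')\,t'^{-a}(t-t')^{a-1}\min\{1,((t-t')e^X)^{-2a}\}\,dt'
\]
For $t'<t/2$ the minimum is at most $C(te^X)^{-a}$. For $t'>t/2$ we use:
\[
\int_0^\infty r^{a-1}\min\{1,(re^X)^{-2a}\}dr=Ce^{-aX}
\]
Both parts are bounded by $C(te^X)^{-a}\sup\Lambda$, which proves the estimate in $\mathcal Z_T$.

As $t\to\infty$, the contribution to $[w]_t$ of any bounded range of $t'$ is $O(t^{a-1})$. If $w_0\to0$ at $-\infty$, then $w_0$ is the sum of a function in $L_{1/2}$ and one that is arbitrarily small in $L^\infty$, so that $[\mathcal Sw_0]_t\to0$. This proves the last assertion.

It remains to prove uniqueness. Let $w$ solve (\ref{lineq}) with zero data, and let $v=\int_0^tw$. Then $v_t=-e^X\mathcal Lv$ is bounded, and $\mathcal R(\lambda)$ commutes with $e^X\mathcal L$ on $v$. Hence $\mathcal S(t-t')v(t')$ is constant in $t'<t$, and so it is zero. Letting $t\downarrow t'$ and using (\ref{Sid}) we get $v(t')=0$.
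\end{proof}

\section{FIXED POINT AND STABILITY.}

As in \cite{EV}, we separate the amplitude of the power law from a remainder with better decay. Here the norm of $\mathcal Z_T$ performs this separation.

\medskip

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\bar w=\bar u-1$ and $u=\bar u+w$. Then (\ref{u}) is equivalent to (\ref{lineq}) with $w_0=u_0-\bar u$ and:
\[
G=G[w]=(B-I)\big[(I+P)\bar w+(\bar w+w)P(\bar w+w)\big]
\]
For $v,w\in\mathcal Z_T$ we write:
\[
vPw-v_\infty w_\infty=(v-v_\infty)Pw+v_\infty P(w-w_\infty)
\]
Since $B-I$ annihilates constants, it follows that:
\begin{equation}
|(B-I)(vPw)|\le C[v]_t[w]_t(te^X)^{-a}\label{bil}
\end{equation}

Denote by $C'$ constants that depend also on $X_0$ and $\sup u_0$. We have $|\bar w|\le C'\min(1,e^{-aX})$ and $e^{-aX}\le T^a(te^X)^{-a}$. Let $\mathcal T[w]$ be the solution of (\ref{lineq}) with source $G[w]$, and let $C_0=2C_1$. Proposition \ref{lin} and (\ref{bil}) give, in the ball of radius $C_0\rho$ of $\mathcal Z_T$:
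\begin{align*}
\|\mathcal T[w]\|_{\mathcal Z_T}&\le C_1\rho+C\rho^2+C'T^a\\
\|\mathcal T[w]-\mathcal T[v]\|_{\mathcal Z_T}&\le(C\rho+C'T^a)\|w-v\|_{\mathcal Z_T}
\end{align*}
We choose first $\rho_0$ and then $T$ small. Then $\mathcal T$ is a contraction of the ball, which gives existence and uniqueness. The asymptotics holds with $\kappa A=1+w_\infty$.

If $X_0=-\infty$, the terms containing $C'$ are absent and we can take $T=\infty$. If also $w_0\to0$ at $-\infty$, Proposition \ref{lin} and (\ref{bil}) show that $l=\limsup_{t\to\infty}[w]_t$ satisfies $l\le Cl^2$. Since $l\le C_0\rho_0$, we have $l=0$ for $\rho_0$ small.

Next we check the sign. We may assume that $C_0\rho_0\le\frac12$, so that $u\ge\frac12$ for $X>X_0$. Let $n(t)$ be the supremum of the negative part of $u(t)$. Since $u$ is bounded, $g\ge-Cn$, and $h\le Cn$ wherever $u<0$. Hence $n(t)\le C'\int_0^tn$, and $n=0$.

Finally, suppose that $M(0)<\infty$. By (\ref{u}), the derivative in time of $\int_{Z'}^Ze^{-X}u\,dX$ is $J(t,Z')-J(t,Z)$. From $h\le C'u\le C'(u_0+te^X)$ we see that $J(t,Z')\to0$ as $Z'\to-\infty$. Also $J(t,Z)\to\kappa\gamma\Gamma A(t)^2$ as $Z\to\infty$. Since $J$ is bounded, (\ref{loss}) follows.
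\end{proof}

\section{STEADY CASCADES.}

It was observed in \cite{WCB} that a steady cascade should disrupt the same mass in each logarithmic interval of sizes. We first prove that this is so asymptotically.

\medskip

\begin{proof}[Proof of Theorem \ref{T4}]
Let $X_0=-\gamma\log x_0$. For $X>X_0$ we have $J_X=h-g=0$, so that $J$ is a constant $J_0$ there. If $J_0=0$, (\ref{win}) gives $u=0$ for $X>X_0$ and there is nothing to prove. Suppose that $J_0>0$. By $\langle h\rangle\le2J$, (\ref{win}) and (\ref{apr}), the functions $\langle h\rangle$, $U$, $g$ and $Pu$ are bounded in $\mathbb R$.

The function $w=h\mathbf 1_{\{X>X_0\}}$ is then bounded, and:
\[
(I-B)w=\mathbf 1_{\{X>X_0\}}B\big(h\mathbf 1_{\{X<X_0\}}\big)=O(e^{-2aX})
\]
By Lemma \ref{ell}, $h$ has a limit $h_\infty$, and $h_\infty\int Y\beta\,dY=J_0$. For large $X$ we use the identity $u=h/Pu$. The upper bound for $Pu$ gives a positive lower bound for $u$, hence for $Pu$, and hence an upper bound for $u$.

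Let $u_+$ and $u_-$ be the upper and lower limits of $u$ at $+\infty$. Then $u_-\ge h_\infty/u_+$. Choose $X_n\to\infty$ with $u(X_n)\to u_+$. We have $Pu(X_n)\to h_\infty/u_+\le u_-$. Since $p\ge p_0$ on $[0,\ell]$, this forces:
\[
\int_0^\ell|u(X_n-Y)-u_-|\,dY\to0
\]
On the other hand $Pu$ is uniformly continuous for large $X$, and $h$ converges. Thus $u(X_n-Y)$ is close to $u_+$ for small $Y$ and large $n$. It follows that $u_+=u_-=\sqrt{h_\infty}$. With $A=\sqrt{h_\infty}/\kappa$, the flux of mass is $J_0/(\kappa\gamma)=\Gamma A^2$.
\end{proof}

\end{document}
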